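\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{microtype,xspace,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LCL}{{\upshape\sffamily LCL}\xspace}
\newcommand{\LOCAL}{{\upshape\sffamily LOCAL}\xspace}
\newcommand{\CONGEST}{{\upshape\sffamily CONGEST}\xspace}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dn}{\mathsf{down}}
\newcommand{\up}{\mathsf{up}}

\title{\bfseries Small Messages and Short Proofs\\ for Locally Checkable Labelings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Balliu, Censor-Hillel, Maus, Olivetti, and Suomela proved that every locally checkable labeling (\LCL) problem on trees has the same asymptotic complexity in the \LOCAL and \CONGEST models. We give a short proof of this theorem. It uses one dynamic program and one probabilistic lemma in both the superlogarithmic and the sublogarithmic region, and it proves the complexity gaps of these regions along the way. We also give a short proof of their second result, that the equivalence fails in general graphs: a simple \LCL takes $O(\log n)$ rounds in \LOCAL and $\Omega(\sqrt n/\log n)$ rounds in \CONGEST.
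\end{abstract}

\section{Introduction}

In the \LOCAL model, the nodes of a network exchange messages of any length in synchronous rounds. The \CONGEST model allows only $O(\log n)$ bits per message. Balliu, Censor-Hillel, Maus, Olivetti, and Suomela~\cite{BCMOS} showed that this restriction costs nothing for locally checkable labelings in trees, while it can cost a polynomial factor in general graphs. This paper gives simpler proofs of both facts.

\paragraph{Locally checkable labelings.}
An \LCL problem, in the sense of Naor and Stockmeyer~\cite{NS}, asks us to label a bounded-degree graph from a finite alphabet so that every ball of some constant radius appears on a given list. Examples include coloring, maximal matching, and sinkless orientation.

\paragraph{Prior work on \LCL{}s in trees.}
The deterministic \LOCAL complexity of an \LCL in trees is $O(1)$, $\Theta(\log^* n)$, $\Theta(\log n)$, or $\Theta(n^{1/k})$ for an integer $k$. Randomness helps only by lowering some problems from $\Theta(\log n)$ to $\Theta(\log\log n)$ \cite{CKP,CP,CHLPU,BBOS,Chang,GRB}. The gaps above $\log n$ have long proofs~\cite{CP,Chang}, which classify partially labeled trees and build virtual trees by repeated surgery. Schmid~\cite{Schmid} recently reworked this framework for deterministic algorithms and extended it to unbounded degrees. A short argument of d'Amore and Lievonen~\cite{dAL} extends the gap below $n^{o(1)}$ to quantum algorithms, but it invokes~\cite{CP} for the speedup itself.

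\paragraph{Prior work on small messages.}
Above $\log n$, the proof in~\cite{BCMOS} takes the machinery of~\cite{CP,Chang} as given and argues that its virtual trees can be replaced by sets of labels. Below $\log n$, it introduces two auxiliary \LCL{}s, one of them with wildcard outputs, and combines the shattering method of~\cite{FG}, the distributed local lemma of~\cite{CPS}, and the superlogarithmic result. The separation in general graphs rests on a local characterization of a graph family glued from two grids and many trees.

\subsection{Our Contributions}

We give a new proof of the main theorem of~\cite{BCMOS}.

\begin{theorem}[\LOCAL $=$ \CONGEST in trees]\label{thm:main}
If an \LCL problem on trees has a deterministic (respectively, randomized) $T(n)$-round \LOCAL algorithm, then it has a deterministic (respectively, randomized) $O(T(n)+1)$-round \CONGEST algorithm.
\end{theorem}

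We also recover the gap and decidability statements behind it (Theorems~\ref{thm:high} and~\ref{thm:low}) and the separation in general graphs (Theorem~\ref{thm:sep}). The proofs use three outside results: Linial's coloring algorithm, the existential Lov\'asz local lemma, and the gap below $\log^* n$. The proof in~\cite{BCMOS} uses these three as well. Everything else is proved here.

\subsection{Road Map and Key Ideas}

Sections~\ref{sec:prelim} and~\ref{sec:warm} contain standard material.

\paragraph{Superlogarithmic region (Section~\ref{sec:high}).}
We take the tree apart by rake and compress~\cite{MR,CP,Chang}. As in~\cite{BCMOS}, each deleted part tells its neighbors which labels it can accept. The difficulty is to choose these sets of labels so that the process never gets stuck. We use the family $\F(m)$ of all sets that a tree with at most $m$ nodes can force the given \LOCAL algorithm to respect. A rake multiplies $m$ by a constant, and a compress multiplies it by $O(T(n))$. The process is safe as long as $m$ is well below $n$. Since $\F(m)$ grows with $m$ and has only constantly many possible values, all the superlogarithmic gaps follow at once.

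Pumping a path and fixing the most likely output in its middle are ideas of Chang and Pettie~\cite{CP}. Our offers are the independent classes of~\cite{BCMOS}, and our certificates resemble those known for regular trees without inputs~\cite{BCGGRV,BBCOSS}. The simplification comes from organizing the argument around $\F(m)$, which removes the need for virtual trees and for equivalence classes of labeled trees.

\paragraph{Sublogarithmic region (Section~\ref{sec:low}).}
We shatter the tree by revealing random bits one at a time, following~\cite{Beck,MolloyReed,FG}. We then finish each small component with the same dynamic program, whose success follows from the same lemma on most likely outputs. This step is related to the treatment of tree-structured local lemma instances in~\cite{CHLPU}, but it needs no distributed local lemma algorithm and no auxiliary problem.

\paragraph{General graphs (Section~\ref{sec:sep}).}
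We keep the error pointers of~\cite{BBOS20,BCMOS} and the moving cut of~\cite{DasSarma}. However, we check locally only that the network is shallow, which takes three conditions, and the hard instance is a single binary tree with horizontal edges.

\section{Preliminaries \& Definitions}\label{sec:prelim}

\paragraph{Problems and algorithms.}
A \emph{port} is a half-edge. The ports of each node are numbered, and distances between ports are distances between their nodes. An \LCL $\Pi$ consists of a degree bound $\Delta\ge2$, finite input and output alphabets for ports, a radius $r$, and a list of valid labeled radius-$r$ balls. There is no promise on the inputs. Trees have at least one edge, and constants may depend on $\Pi$. A ball of radius $j$ has at most $\Delta^{j+1}$ nodes.

As in~\cite{BCMOS}, an algorithm $\A(n)$ is given $n$ and must work on all instances with at most $n$ nodes. A randomized algorithm has no IDs, uses finitely many random bits per node, and fails with probability at most $1/n$. A deterministic algorithm has unique IDs from $\{1,\dots,n^\kappa\}$ for a constant $\kappa\ge3$. It can be run with random IDs, so it also counts as a randomized algorithm. (Remark~\ref{rem:ids} covers $1\le\kappa<3$.)

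\paragraph{Port form.}
The \emph{type} of a node is its degree together with the inputs on its ports. A problem in \emph{port form} has a finite alphabet $\Sigma$, an involution $a\mapsto\bar a$ on $\Sigma$, and a set of allowed tuples of labels for each type. A solution labels the ports so that every node has an allowed tuple and every edge \emph{matches}, meaning that its two ports carry $a$ and $\bar a$ for some $a$. The next lemma is a variant of the node-edge reduction of~\cite{BCMOS}.

\begin{lemma}
From an \LCL $\Pi$ we can compute a problem in port form such that, on trees, solutions of the two problems can be converted into each other in $O(1)$ \CONGEST rounds.
\end{lemma}
\begin{proof}
The \emph{branch} at a port of $v$ is the part of the tree on $v$'s side of that edge, rooted at the port and cut off at depth $r$, with the types, port numbers, and outputs of its nodes. The new labels are pairs $(X,Y)$ of branches, and the involution swaps the two entries. A tuple $((X_i,Y_i))_i$ is allowed at $v$ if, for some choice of outputs at $v$, attaching each $Y_i$ to port $i$ gives a tree that is valid at $v$ and has branch $X_i$ at port $i$ for every $i$.

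Given a solution of $\Pi$, label each port with its own branch and the branch at the opposite port. Conversely, given a solution of the new problem, let each node use a choice of outputs that makes its tuple allowed. By induction on $j\le r$, every $X$ and $Y$ agrees with the true branch down to depth $j$. Hence every radius-$r$ ball is valid.
\end{proof}

In Sections~\ref{sec:warm}--\ref{sec:low} we assume that $\Pi$ is in port form. A node \emph{fails} if its tuple is not allowed or one of its edges does not match. When $\A(n)$ runs in $T(n)$ rounds, we write $t=T(n)+1$. Then the labels on both ports of each edge at $v$, and whether $v$ fails, depend only on the radius-$t$ ball of $v$.

\paragraph{Lying about $n$.}
Attaching leaves to the boundary of a radius-$t$ ball gives an instance with at most $\Delta^{t+2}$ nodes. So if $\Delta^{t+2}\le n_0$, where $t=T(n_0)+1$, we may run $\A(n_0)$ on a tree of any size. In the randomized case each node fails with probability at most $1/n_0$. In the deterministic case no node fails, provided that the IDs are in range and distinct within each radius-$t$ ball.

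\paragraph{Tools.}
Since degrees are bounded, a ball of constant radius can be gathered in $O(1)$ \CONGEST rounds. Hence, for constant $j$, Linial's algorithm~\cite{Linial} computes a distance-$j$ coloring with $\Delta^{j+1}$ colors in $O(\log^* n)$ \CONGEST rounds.

We use the Lov\'asz local lemma~\cite{EL,AS} in the following form. Suppose that finitely many events are determined by independent variables, and that each event has probability at most $p$ and shares variables with at most $d$ others. If $ep(d+1)\le1$, then with positive probability none of the events occurs.

\section{Warm-Up: The \texorpdfstring{\boldmath $O(\log^* n)$}{O(log* n)} Region}\label{sec:warm}

The speedup of Chang, Kopelowitz, and Pettie~\cite{CKP} already uses small messages. We recall the argument.

\begin{theorem}\label{thm:ckp}
Suppose that $\Pi$ has a deterministic \LOCAL algorithm with $\liminf T(n)/\log n=0$, or a randomized one with $\liminf T(n)/\log\log n=0$. Then $\Pi$ has a deterministic $O(\log^* n)$-round \CONGEST algorithm.
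\end{theorem}
\begin{proof}
Fix $n_0$ with $\Delta^{2t+1}\le n_0$, and compute a distance-$2t$ coloring with $\Delta^{2t+1}$ colors. In the deterministic case, run $\A(n_0)$ with the colors as IDs. In the randomized case, there are $\exp(O(t\Delta^{t+1}))$ possible colored radius-$t$ balls, and we can choose $n_0$ so that this number is less than $n_0$. Give each color an independent random string, to be used by all nodes of that color. The center of each colored ball fails with probability at most $1/n_0$. By a union bound, some fixed choice of strings works for all balls.
\end{proof}

For the lowest complexities we quote Grunau, Rozho\v{n}, and Brandt.\footnote{Their Theorem~1.1 is phrased for running time $o(\log^* n)$. Its proof uses the given algorithm at a single large $n$, and their Corollary~1.2 records the resulting classification.}

\begin{theorem}[\cite{GRB}]\label{thm:grb}
An \LCL on trees either has a deterministic $O(1)$-round \LOCAL algorithm or requires $\Omega(\log^* n)$ \LOCAL rounds, even with randomness.
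\end{theorem}

\section{Trees: The \texorpdfstring{\boldmath $\Omega(\log n)$}{Omega(log n)} Region}\label{sec:high}

\begin{theorem}[superlogarithmic gaps]\label{thm:high}
If $\Pi$ is solvable on all trees, then one of the following holds.
\begin{enumerate}[label=(\alph*),noitemsep]
\item For some integer $k\ge1$, there is a deterministic $O(n^{1/k})$-round \CONGEST algorithm, and every randomized \LOCAL algorithm needs $\Omega(n^{1/k})$ rounds.
\item There is a deterministic $O(\log n)$-round \CONGEST algorithm.
\end{enumerate}
From the description of $\Pi$ we can decide solvability and compute the case, $k$, and the algorithm.
\end{theorem}

In particular, $o(n^{1/k})$ randomized \LOCAL rounds imply $O(n^{1/(k+1)})$ deterministic \CONGEST rounds, and $n^{o(1)}$ rounds imply $O(\log n)$ rounds.

\subsection{Tree Decomposition with Label-Sets}\label{sec:decomp}

Our algorithms delete the nodes in steps and then label them in reverse order. A port of a remaining node is \emph{open} if the neighbor behind it remains, and \emph{closed} otherwise. Each closed port holds a \emph{label-set}, which is a subset of $\Sigma$. During this process, the degree of a node is the number of its open ports. A labeling of some remaining nodes is \emph{feasible} if their tuples are allowed, the edges between them match, and every closed port gets a label from its label-set. Let $\ell\ge2$ be a constant.

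\begin{definition}[piece, offer]
A \emph{piece} is either a single node of degree at most $1$ or a \emph{segment}, which is a path of $\ell$ nodes of degree $2$. Its \emph{exits} are the open ports that lead out of it. An \emph{offer} gives a label-set $S_e$ for each exit $e$ such that, for every choice of labels $a_e\in S_e$, the piece has a feasible labeling with $\bar a_e$ on each exit $e$. In particular, a node without exits has an offer exactly if it has a feasible labeling.
\end{definition}

Each step deletes pieces that are pairwise disjoint and nonadjacent. A deleted piece makes an offer, and the port opposite its exit $e$ is closed with the set $S_e$. \emph{If all nodes get deleted and every piece has an offer, then we obtain a solution.} Indeed, go through the steps backwards. When we reach a piece, the ports opposite its exits already have labels from the offered sets, so the piece can be labeled feasibly with matching edges.

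Two kinds of offers will be useful. The \emph{full offer} of a node with one exit is the set of all $a$ such that some feasible labeling has $\bar a$ on the exit. For a path of degree-$2$ nodes, prescribing the label of a port on one of its inner edges splits it into two independent halves. The \emph{pinned offer} gives each exit the set of all $a$ such that its half has a feasible labeling with $\bar a$ on the exit and the prescribed label on the inner edge. Both kinds have the following property.
\begin{equation}\label{eq:complete}
\text{If a feasible labeling respects the prescription, if any, and has $\bar a$ on exit $e$, then $a\in S_e$.}
\end{equation}

Assume that we have a distance-$2\ell$ coloring with $O(1)$ colors. A \emph{rake} deletes all nodes of degree at most $1$, except that of two adjacent such nodes it deletes only the one with the smaller color. A \emph{compress} deletes a maximal collection of pairwise disjoint, nonadjacent segments. A \emph{phase} consists of $\gamma$ rakes, one compress, and $\ell+1$ more rakes.

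\begin{lemma}\label{lem:phase}
Each rake and each compress takes $O(1)$ \CONGEST rounds. A phase reduces a forest with $m$ nodes to at most $10\ell m/\gamma$ nodes.
\end{lemma}
\begin{proof}
Two distinct segments that meet or are adjacent use different sets of colors. So a compress can select its segments greedily, going through the constantly many sets of colors.

A node that has degree at most $1$ after a rake has lost a neighbor in that rake, and this neighbor had degree $1$ before it. Tracing this back, each node of degree at most $1$ after the $\gamma$ rakes has its own path of $\gamma$ deleted nodes. Hence there are $L\le m/\gamma$ such nodes. The forest then has at most $2L$ nodes of degree other than $2$, and at most $2L$ maximal paths of degree-$2$ nodes. By maximality, the compress leaves no $\ell+2$ consecutive nodes of such a path. The runs of nodes between two deleted segments vanish in the next $\ell+1$ rakes, so each path keeps at most two runs. At most $2L+4L(\ell+1)\le10\ell L$ nodes remain.
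\end{proof}

\subsection{From Certificates to \CONGEST Algorithms}

For the rest of this section let $\ell=2^{|\Sigma|^2}+1$, and let $K=2^{|\Sigma|}$ be the number of label-sets. For a family $\F$ of label-sets, an \emph{$\F$-piece} is a piece, with nodes of any types, whose closed ports hold sets from $\F$.

\begin{definition}[certificate]
A \emph{$k$-certificate} is a chain $\F_0\subseteq\dots\subseteq\F_k$ of families of label-sets such that
\begin{itemize}[noitemsep]
\item for $i\le k$, every single-node $\F_i$-piece has an offer that uses only sets from $\F_i$;
\item for $i<k$, every $\F_i$-segment has an offer that uses only sets from $\F_{i+1}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:upper}
A $k$-certificate yields a deterministic $O(n^{1/(k+1)})$-round \CONGEST algorithm. A $(K+1)$-certificate yields a deterministic $O(\log n)$-round \CONGEST algorithm.
\end{lemma}
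\begin{proof}
Compute the coloring, and let $\gamma=\lceil10\ell n^{1/(k+1)}\rceil$. By Lemma~\ref{lem:phase}, $k$ phases leave at most $n^{1/(k+1)}$ nodes, and $\gamma$ more rakes delete these. The certificate supplies an offer for every piece, in such a way that after $i$ compress steps all closed ports hold sets from $\F_i$.

A chain of families can grow strictly at most $K$ times, so a $(K+1)$-certificate has $\F_i=\F_{i+1}$ for some $i$. This one family can be used for any number of steps. With $\gamma=20\ell$, each phase halves the number of nodes, so $O(\log n)$ phases suffice.
\end{proof}

\subsection{From \LOCAL Algorithms to Certificates}

Consider a randomized algorithm $\A(n)$, viewed as a function defined on all radius-$T(n)$ balls. The \emph{favorite} label of a port is the one that it receives with the highest probability, with ties broken by a fixed order on $\Sigma$. The favorite depends only on the radius-$t$ ball of the port. The next lemma says that far-apart ports can all get their favorites at once. With Section~\ref{sec:low} in mind, we allow some random bits to be fixed in advance, in which case probabilities and favorites refer to the remaining bits.

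\begin{lemma}[pinning]\label{lem:pin}
Run the algorithm on a tree in which every node fails with probability at most $q$ and every radius-$4t$ ball has at most $b$ nodes, where $3|\Sigma|qb\le1$. Choose any set of ports, called pins, at pairwise distance more than $4t$. Then some outcome of the algorithm is a solution in which every pin has its favorite label.
\end{lemma}
\begin{proof}
The event that a pin $\pi$ gets its favorite has probability at least $1/|\Sigma|$ and depends only on the radius-$t$ ball $B_\pi$. Condition on all these events. Since the balls $B_\pi$ are disjoint, we still have independent variables: one for the bits of each $B_\pi$, and one for the bits of each other node. The radius-$t$ ball of a node meets at most one $B_\pi$, so the node now fails with probability at most $|\Sigma|q$. If the failure events of two nodes share a variable, the nodes are within distance $4t$. As $e|\Sigma|qb\le1$, the local lemma applies.
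\end{proof}

\begin{definition}[gadget]
A \emph{gadget} is a tree of typed nodes in which one port, the \emph{root}, is left unconnected, together with a set of pins at distance more than $4t$ from each other and from the root. It \emph{forces} a label-set $S$ if, in every labeling with allowed tuples, matching edges, and favorites on the pins, the root has a label $\bar a$ with $a\in S$. Let $\F(m)$ be the family of label-sets forced by gadgets with at most $m$ nodes.
\end{definition}

To \emph{realize} an $\F(m)$-piece, we attach to each closed port a gadget of at most $m$ nodes that forces its label-set. The pins remain at pairwise distance more than $4t$. They also keep their favorites, since they cannot see out of their gadgets. Hence any labeling of the realization with allowed tuples, matching edges, and favorites on the pins is feasible on the piece.

\begin{lemma}\label{lem:gadget}
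Let $m\ge1$, and consider an $\F(m)$-piece.
\begin{enumerate}[label=(\roman*),noitemsep]
\item If it has no exit and $3|\Sigma|(\Delta m+1)\le n$, then it has a feasible labeling.
\item If it has one exit, then it has an offer in $\F(\Delta m)$.
\item If it is a segment, then it has an offer with both sets in $\F(12\ell\Delta tm)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The realization is an instance with at most $\Delta m+1$ nodes. Apply Lemma~\ref{lem:pin} with $q=1/n$ and $b=\Delta m+1$.

(ii) The realization, rooted at the exit, is a gadget with at most $1+(\Delta-1)m\le\Delta m$ nodes. By~\eqref{eq:complete}, it forces the full offer.

(iii) Let $M_i\subseteq\Sigma^2$ consist of the pairs of labels that feasible labelings of the first $i$ nodes put on the two exits of this subpath. Then $M_{i+1}$ is determined by $M_i$ and node $i+1$. By the choice of $\ell$, we have $M_i=M_j$ for some $i<j$. Repeating the block of nodes $i+1,\dots,j$ therefore does not change the feasible pairs of exit labels, and so it does not change the offers. Repeat it until the path has between $8t+3$ and $12\ell t$ nodes.

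Realize this longer path. Add one more pin, on a path edge at a node whose distance from both ends is more than $4t$. Let $(S_1,S_2)$ be the pinned offer for the favorite of the new pin. Attaching an arbitrary leaf to the second exit gives a gadget rooted at the first exit, which forces $S_1$ by~\eqref{eq:complete}. Attaching a leaf to the first exit instead gives a gadget that forces $S_2$. Here we use that the new pin sees neither end, so it has the same favorite in both gadgets. Each gadget has at most $12\ell t(1+(\Delta-2)m)+1\le12\ell\Delta tm$ nodes.
\end{proof}

\begin{lemma}\label{lem:lower}
For each $k\ge0$ there is a constant $C_k$, depending only on $\Pi$ and $k$, with the following property. If some algorithm $\A(n)$ satisfies $C_kt^k\le n$ for even one value of $n$, then a $k$-certificate exists.
\end{lemma}
\begin{proof}
The chain $\F(m)\subseteq\F(\Delta m)\subseteq\F(\Delta^2m)\subseteq\cdots$ grows strictly at most $K$ times. So for every $m$ there is an $m^*$ between $m$ and $\Delta^Km$ with $\F(m^*)=\F(\Delta m^*)$. Define
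\[
m_0=1^*,\qquad m_{i+1}=(12\ell\Delta t\,m_i)^*,\qquad \F_i=\F(m_i).
\]
Then $m_k=O(t^k)$, so $3|\Sigma|(\Delta m_k+1)\le n$ if $C_k$ is large enough. By Lemma~\ref{lem:gadget}, $\F_0,\dots,\F_k$ is a $k$-certificate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
A solvable problem has a brute-force \LOCAL algorithm, and hence a $0$-certificate by Lemma~\ref{lem:lower}. Conversely, a $0$-certificate gives an algorithm. If there is a $(K+1)$-certificate, Lemma~\ref{lem:upper} gives~(b). Otherwise let $k\ge1$ be the least integer for which there is no $k$-certificate. Lemma~\ref{lem:upper} gives an $O(n^{1/k})$-round algorithm, and Lemma~\ref{lem:lower} shows that every algorithm has $t>(n/C_k)^{1/k}$ for all $n$. This is~(a). There are only finitely many chains and pieces to examine, so certificates can be found by exhaustive search.
\end{proof}

\begin{remark}
The algorithms use IDs only to compute the coloring. Thus an ID space of size $S$ costs an additive $O(\log^* S)$ rounds, and a distance-$2\ell$ coloring with $S$ colors can replace the IDs. Also, a $0$-certificate and rakes alone solve every solvable $\Pi$ in $O(D)$ rounds on trees of diameter $D$, with any edge orientation to break ties. This is the diameter algorithm of~\cite{BCMOS}.
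\end{remark}

\begin{remark}\label{rem:ids}
For deterministic algorithms with $1\le\kappa<3$, only the use of Lemma~\ref{lem:pin} in Lemma~\ref{lem:gadget}(i) needs a substitute. Let $s=n/(|\Sigma|+1)$, and consider trees with at most $s$ nodes. Call a label \emph{robust} for a port if, for any set of at most $s$ forbidden IDs, some assignment of distinct permitted IDs to its radius-$t$ ball produces that label. Some label is robust, since otherwise we could avoid the $|\Sigma|$ witnessing sets simultaneously. Take the first robust label as the favorite, and assign IDs to the balls $B_\pi$ one after another.
\end{remark}

\section{Trees: From \texorpdfstring{\boldmath $o(\log n)$}{o(log n)} to \texorpdfstring{\boldmath $O(\log\log n)$}{O(log log n)} Randomized Rounds}\label{sec:low}

\begin{theorem}[sublogarithmic gap]\label{thm:low}
Let $c\ge1$ be a constant. If $\Pi$ has a randomized \LOCAL algorithm with $\liminf T(n)/\log n=0$, then it has an $O(\log\log n)$-round \CONGEST algorithm that fails with probability at most $n^{-c}$.
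\end{theorem}

\subsection{Proof Idea and Setup}

By lying about $n$, we get a constant-time algorithm that rarely fails at any given node. We reveal its random bits gradually, and stop around the nodes that are in danger of failing. This settles all labels outside components of size $O(\log n)$, which we finish with the procedure of Section~\ref{sec:decomp}.

By assumption, we can fix $n_0$ such that, with
\[
t=T(n_0)+1,\qquad b=\Delta^{8t+2},\qquad x=\frac1{6|\Sigma|b},
\]
we have $1/n_0\le x/(2b^2)$. The number $b$ bounds the size of a radius-$(8t+1)$ ball. We run $\A(n_0)$ on the input tree $G$. It uses $h=O(1)$ bits per node, and each node fails with probability at most $x/(2b^2)$.

In this section let $\ell=8t+1$. Using separate randomness, the nodes draw IDs that are unique with probability at least $1-n^{-c}/2$. They then compute a distance-$2\ell$ coloring with $O(1)$ colors. From now on we regard this coloring as fixed.

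\subsection{Shattering}

Let $q_v$ be the probability that $v$ fails, given the bits revealed so far. Call $v$ \emph{critical} if $q_v\ge x$. For each color, and for each $j=1,\dots,h$, we perform one step: every node of that color reveals its $j$th bit, unless there is a critical node within distance $t$ of it. All these steps together take $O(1)$ \CONGEST rounds. A critical node stays critical, since no further bit in its radius-$t$ ball is revealed. At the end, let $U$ be the set of nodes within distance $2t$ of a critical node.

\begin{lemma}\label{lem:shatter}
At the end, the following hold.
\begin{enumerate}[label=(\roman*),noitemsep]
\item Every node has $q_v<2x$.
\item If $v\notin U$, then the labels on both ports of each edge at $v$ are determined, and $v$ does not fail.
\item With probability at least $1-n^{-c}/2$, every component of $G[U]$ has $O(\log n)$ nodes.
\end{enumerate}
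\end{lemma}
\begin{proof}
(i) Initially $q_v<x$. A step reveals at most one bit in the radius-$t$ ball of $v$, and it does so only if $q_v<x$. Conditioning on one fair bit at most doubles a probability.

(ii) Every hidden bit is within distance $t$ of a critical node, so all bits in the radius-$t$ ball of $v$ are revealed. Thus $q_v\in\{0,1\}$, and $q_v=0$ by~(i).

(iii) Fix a set $I$ of $m$ nodes at pairwise distance more than $2t$. Their radius-$t$ balls are disjoint. Given the revealed bits, the hidden bits are uniform and independent, because each decision to reveal a bit depended only on bits revealed earlier. So $\prod_{v\in I}q_v$ is the conditional probability that all nodes of $I$ fail, and its expectation is at most $(x/(2b^2))^m$. By Markov's inequality, all nodes of $I$ are critical with probability at most $(2b^2)^{-m}$.

Now suppose that a component $C$ has at least $bm$ nodes. Choose a maximal set of critical nodes of $C$ at pairwise distance more than $2t$. Every node of $C$ is within distance $4t$ of this set. Hence the set has at least $m$ nodes and is connected in the power graph $G^{8t+1}$, so it has a connected subset $I$ of size $m$. There are at most $nb^{2m}$ connected $m$-sets in $G^{8t+1}$, since each is the set of nodes visited by a walk of length $2(m-1)$. A union bound shows that such a component exists with probability at most $n2^{-m}$. Take $m=\lceil(c+1)\log_2n\rceil+1$.
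\end{proof}

The proof does not assume that distant nodes become critical independently. See~\cite{GHMN} for the problems that such assumptions cause in shattering arguments.

\subsection{Solving the Small Components}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Nodes outside $U$ output their determined labels. In each component $C$ of $G[U]$, close every port that leads out of $C$ with the singleton set of its determined label. Run phases with $\gamma=20\ell$. By Lemmas~\ref{lem:phase} and~\ref{lem:shatter}, $O(\log\log n)$ phases delete all of $C$. The choice of pieces does not depend on the label-sets.

In each deleted segment, pin one open port of the middle node to its favorite label given the revealed bits, and make the pinned offer. Nodes with one exit make the full offer. It remains to show that every node deleted without an exit has a feasible labeling.

We first check that the pins of $C$ are at pairwise distance more than $4t$. Let $P$ be the path between the middle nodes of two segments, and consider the first step that deletes a node of $P$. It is not a rake, since the inner nodes of $P$ still have degree at least $2$ and the ends of $P$ are deleted by compress steps. So it deletes a segment that meets $P$, and $P$ can enter or leave this segment only through its exits. Thus $P$ either crosses the whole segment or runs from its middle node out through an exit. In both cases $P$ has more than $4t$ edges.

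Apply Lemma~\ref{lem:pin} to $G$, with the revealed bits fixed, the pins of $C$, and $q=2x$. We obtain a solution $\sigma$ that agrees with all determined labels and gives these pins their favorites. By~\eqref{eq:complete} and induction over the steps, every closed port in $C$ holds a set that contains its label in $\sigma$. Hence $\sigma$ is feasible on every piece, including those without exits.

The backward pass therefore labels each component consistently with the rest of $G$. The total time is $O(\log^* n)+O(\log\log n)$. The algorithm can fail only if two IDs collide or a component is too large, which has probability at most $n^{-c}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Apply Theorem~\ref{thm:high}. In case~(a) we have $T(n)=\Omega(n^{1/k})$ and are done. In case~(b) we are done if $T(n)=\Omega(\log n)$, so assume that $\liminf T(n)/\log n=0$. For a randomized algorithm with $T(n)=\Omega(\log\log n)$, we use Theorem~\ref{thm:low}. In all remaining cases, Theorem~\ref{thm:ckp} gives an $O(\log^* n)$-round \CONGEST algorithm, which suffices if $T(n)=\Omega(\log^* n)$. Otherwise Theorem~\ref{thm:grb} gives a deterministic $O(1)$-round \LOCAL algorithm, and this runs in $O(1)$ \CONGEST rounds. \qed

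\section{General Graphs: Separating \CONGEST from \LOCAL}\label{sec:sep}

\begin{theorem}\label{thm:sep}
There is an \LCL on graphs of maximum degree $7$ that has a deterministic $O(\log n)$-round \LOCAL algorithm and requires $\Omega(\sqrt n/\log n)$ \CONGEST rounds, even with randomness.
\end{theorem}

The bound in~\cite{BCMOS} is $\Omega(\sqrt n/\log^2n)$. The extra logarithmic factor here comes only from balancing the parameters.

\subsection{The \LCL Problem}

The input gives each node a bit. It declares each edge to be either \emph{vertical}, directed from a child to a parent, or \emph{horizontal}. Some horizontal edges are directed and are called \emph{wires}. This information is encoded on the ports, and an edge whose two ports disagree about its kind or direction is ignored. We write $v\sim w$ if $v$ and $w$ are joined by a horizontal edge. A node $v$ is \emph{regular} if the following hold.
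\begin{enumerate}[label=(R\arabic*),noitemsep]
\item It has at most one parent and at most one outgoing wire. It has either no children or exactly two children $u,u'$, and these satisfy $u\sim u'$.
\item If $v\sim w$, then $v$ and $w$ have parents $v'$ and $w'$ with $v'=w'$ or $v'\sim w'$.
\item If $v\sim w$, then either both are childless or they have children $v'$ and $w'$ with $v'\sim w'$.
\end{enumerate}
Each node outputs $\dn$, $\up$, or a bit, subject to these constraints.
\begin{itemize}[noitemsep]
\item A node may output $\dn$ only if it is irregular or has a child that outputs $\dn$.
\item A node may output $\up$ only if it has a parent that outputs $\up$ or $\dn$.
\item If a node outputs a bit and has no outgoing wire, then the bit is its input.
\item If both ends of a wire output bits, then the bits are equal.
\end{itemize}
All conditions can be checked within a constant radius, so this is an \LCL.

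\subsection{Upper Bound in \LOCAL}

Let $\lambda=\lfloor\log_2n\rfloor+1$. A node outputs $\dn$ if it can reach an irregular node in at most $\lambda$ steps from parent to child. Otherwise it outputs $\up$ if it can reach a $\dn$ node in at most $\lambda$ steps from child to parent. These outputs satisfy the first two constraints. Call the remaining nodes \emph{active}.

We claim that the chain of parents of an active node $v$ consists of regular nodes and ends within $\lambda$ steps. The first $\lambda$ ancestors of $v$, as far as they exist, do not output $\dn$, so they are regular. Suppose that the $\lambda$th ancestor $w$ exists. For $j\le\lambda$, let $V_j$ be the set of nodes reached from $w$ by $j$ steps from parent to child. All these nodes are regular. We show by induction that $V_j$ is connected by horizontal edges and has $2^j$ nodes. For $j<\lambda$, the set $V_j$ contains an ancestor of $v$, which has a child. By (R3) and connectivity, every node of $V_j$ has children. By (R1) we get $|V_{j+1}|=2|V_j|$, and by (R1) and (R3) the set $V_{j+1}$ is connected. Thus $|V_\lambda|=2^\lambda>n$, a contradiction.

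Call the last node of this chain the \emph{top} of $v$. If $v\sim v'$ are both active, repeated use of (R2) shows that their chains merge, so they have the same top. Now let each active node follow the outgoing wires through active nodes. If the walk ends at an active node with no outgoing wire, it outputs the input of that node. If the walk reaches an inactive node or enters a cycle, it outputs $0$. This satisfies the last two constraints. All active nodes on the walk have the same top, so they are within distance $2\lambda$ of its start. Hence $O(\log n)$ rounds suffice.

\subsection{Lower Bound in \CONGEST}

Choose powers of two $W=\Theta(\sqrt n\log n)$ and $L=\Theta(\sqrt n/\log n)$ with $2WL\le n$. Take a complete binary tree with leaves $0,\dots,WL-1$, and identify each node with its interval of leaves. Join two nodes of the same height horizontally if their intervals are consecutive, or if the intervals have length at most $W$ and differ by a shift of $W$. The edge between leaves $i+W$ and $i$ is a wire directed towards $i$.

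The maximum degree is at most $7$. Every node is regular: siblings are consecutive, and consecutive nodes have consecutive children and equal or consecutive parents. Shifted nodes have shifted children, and their parents are shifted too unless the nodes have length $W$, in which case they are consecutive.

For $0\le s<L$, let \emph{column} $s$ consist of the leaves $sW,\dots,(s+1)W-1$. Give column $0$ a string $z\in\{0,1\}^W$ as input, and give all other nodes the input $0$. In a valid solution no node outputs $\dn$, by induction on the height. Then no node outputs $\up$, by induction on the depth. So the last column must output $z$.

Fix the IDs and the random bits. Let $B_s$ be the set of nodes whose first leaf lies in a column greater than $s$. The initial states in $B_0$ do not depend on $z$. The states in $B_s$ after round $s$ are determined by the states in $B_{s-1}$ after round $s-1$, together with the messages sent in round $s$ from nodes $u\notin B_{s-1}$ to nodes $v\in B_s$. The first leaves of such $u$ and $v$ are at least two columns apart, so $uv$ is not a shift edge. Hence $v$ is a child of $u$ or the next node at the same height, and in both cases the interval of $u$ contains column $s$. Only $O(\log n)$ nodes $u$ have this property, so these messages amount to $O(\log^2n)$ bits per round.

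If the algorithm stops after $\tau\le L-2$ rounds, the last column lies in $B_\tau$. Its output then takes at most $2^{O(\tau\log^2n)}$ values as $z$ varies. This holds for every choice of the random bits, so for a uniformly random $z$ the algorithm succeeds with probability at most $2^{O(\tau\log^2n)-W}$. Any correct algorithm therefore has
\[
\tau=\Omega\bigl(\min\{L,\;W/\log^2n\}\bigr)=\Omega(\sqrt n/\log n).
\]
This proves Theorem~\ref{thm:sep}. \qed

\end{document}
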